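\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,amsfonts}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{definition*}{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title[Persistent eigenvectors and operator tuples]
{Persistent eigenvectors and decomposable operator tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebraic component of the joint spectrum of a tuple of self-adjoint
operators need not come from a common reducing subspace. Stessin and
Tchernev characterized the components that do, in general position, by
means of a second joint spectrum in which one operator is replaced by its
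inverse. We give a short proof of their theorems. The contour integrals,
perturbation series and residue computations of the original argument are
replaced by a single inner product, taken between eigenvectors of the two
pencils at opposite values of the parameter.
\end{abstract}

\maketitle

\section{Introduction}

A tuple $A_1,\dots,A_n$ of square matrices cuts out the hypersurface
\[
\{\det(x_1A_1+\dots+x_nA_n-I)=0\}\subset\C^n .
\]
Algebraic geometers have long asked which hypersurfaces arise in this way,
see \cite{KV} and the references there. In operator theory one asks instead
which relations among the matrices can be read off from the hypersurface.
The model result is due to Motzkin and Taussky \cite{MT}: two self-adjoint
matrices commute exactly when this determinant splits into linear factors.
Chagouel, Stessin and Zhu \cite{CSZ} extended it to compact operators, using
the following version of a notion introduced by Yang \cite{Y}. All our
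operators are bounded and act on a complex Hilbert space $H$.

\begin{definition*}
The \emph{proper joint spectrum} $\sigma_p(A_1,\dots,A_n)$ is the set of
those $x\in\C^n$ for which $x_1A_1+\dots+x_nA_n-I$ has no bounded inverse.
\end{definition*}

A common eigenvector contributes a hyperplane to this set, and a common
reducing subspace of finite dimension contributes an algebraic
hypersurface. Stessin and Tchernev \cite{ST} observed that the converse
fails already for self-adjoint $3\times3$ matrices, and found the missing
condition. Our purpose is to give a simple proof of their criterion, which
consists of Theorems A, B and C of \cite{ST}.

To state these, suppose that numbers $a_2,\dots,a_n$ are given. For $s\ne0$
put
\[
\Pi(s)=\{sx_1+a_2x_2+\dots+a_nx_n=1\},
\]
and let $U_\rho(s)$ be the polydisk of radius $\rho$ about the point
$(1/s,0,\dots,0)$ of $\Pi(s)$. We also write
$A(\epsilon,b)=(1+\epsilon)A-b\epsilon I$. The first theorem deals with a
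hyperplane of arbitrary, possibly infinite, multiplicity.

\begin{theoremA}
Let $\lambda\neq0$ be an isolated spectral point of $A_1$, where
$A_1,\dots,A_n$ are self-adjoint. Assume that the sets
$\sigma_p(A_1,\dots,A_n)$ and $\Pi(\lambda)$ agree in some
$U_\rho(\lambda)$. Then the following conditions are equivalent.
\begin{itemize}
\item[(1)] Each of $A_2,\dots,A_n$ acts on $\ker(A_1-\lambda I)$ as a scalar.
\item[(2)] For some real $\epsilon\ne-1$ the operator
$A_1(\epsilon,\lambda)$ is invertible, and the sets
\[
\sigma_p\bigl(A_1(\epsilon,\lambda)^{-1},A_2(\epsilon,a_2),\dots,
A_n(\epsilon,a_n)\bigr)\quad\text{and}\quad\Pi(1/\lambda)
\]
agree in some $U_{\rho'}(1/\lambda)$.
\end{itemize}
\end{theoremA}

(The arXiv version of \cite{ST} has $\epsilon\neq1$ here, a misprint for the
condition $\epsilon\neq-1$ in its theorem on pairs. For $\epsilon=-1$ all the
operators in (2) are scalar, and (2) says nothing.)

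Hypersurfaces of higher degree are treated by means of exterior powers. Let
$\mathcal E(H)$ be the class of self-adjoint operators that differ from a
real multiple of $I$ by a compact operator. The meaning of components and of
the accumulation hyperplane is recalled in Section~\ref{S:det}.

\begin{theoremB}
Let $A_1,\dots,A_n\in\mathcal E(H)$, with $A_1$ invertible. Let $\Gamma$ be
an algebraic hypersurface of degree $k$ made up of components of
$\sigma_p(A_1,\dots,A_n)$ other than the accumulation hyperplane. Assume that:
\begin{itemize}
\item[(a)] for each $j$, the $x_j$-axis meets $\Gamma$ at $k$ points
$1/\alpha_{j1},\dots,1/\alpha_{jk}$, listed with multiplicity;
\item[(b)] every component of $\sigma_p(A_1,\dots,A_n)$ through one of the
points $p_i=(1/\alpha_{1i},0,\dots,0)$ lies in $\Gamma$;
\item[(c)] with $a_j=\alpha_{j1}\cdots\alpha_{jk}$, the number $a_1$ is an
isolated eigenvalue of $\wedge^kA_1$ of multiplicity one.
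\end{itemize}
Let $E$ be the sum of the eigenspaces $\ker(A_1-\alpha_{1i}I)$, and put
\begin{align*}
\Sigma&=\sigma_p(\wedge^kA_1,\wedge^kA_2,\dots,\wedge^kA_n),\\
\Sigma'&=\sigma_p(\wedge^kA_1^{-1},\wedge^kA_2,\dots,\wedge^kA_n).
\end{align*}
Then the following conditions are equivalent.
\begin{itemize}
\item[(1)] $E$ is invariant under $A_2,\dots,A_n$.
\item[(2)] $\Pi(a_1)\cap U_\rho(a_1)\subset\Sigma$ and
$\Pi(1/a_1)\cap U_\rho(1/a_1)\subset\Sigma'$ for some $\rho>0$.
\item[(3)] $\Pi(a_1)\subset\Sigma$ and $\Pi(1/a_1)\subset\Sigma'$.
\end{itemize}
\end{theoremB}

Theorem B of \cite{ST} is the case $n=2$; the extension to tuples is
mentioned there as well. For matrices the inverse can be removed from the
statement. If $H=\C^N$, we follow \cite{ST} and let $\wedge^{N-k}A_1$ act on
$\wedge^k\C^N$ by duality. In an orthonormal eigenbasis of $A_1$, it
multiplies $e_{i_1}\wedge\dots\wedge e_{i_k}$ by the product of the $N-k$
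complementary eigenvalues.

\begin{theoremC}
In the setting of Theorem B let $H=\C^N$. The tuple has a common invariant
subspace on which it restricts to a determinantal representation of $\Gamma$
if and only if $\Pi(a_1)\subset\Sigma$ and
\[
\Pi(\det A_1/a_1)\subset
\sigma_p(\wedge^{N-k}A_1,\wedge^kA_2,\dots,\wedge^kA_n).
\]
\end{theoremC}

The proof in \cite{ST} expands the Riesz projection of the pencil in a power
series and shows that a sequence of operator-valued residues vanishes. The
first two residues give the identities $PA_2P=a_2P$ and $PA_2TA_2P=0$, where
$P$ is the eigenprojection of $A_1$ and $T$ is its normalized reduced
resolvent. These are then compared, through the spectral measure, with their
analogues for $A_1^{-1}$. Theorem B uses in addition that the joint spectrum
is a smooth analytic set near a simple eigenvalue. This local analysis was
applied and developed in \cite{CST,S}. Different reducibility tests for
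matrices were later given by Stessin and Yang \cite{SY1,SY2}. We know of no
earlier proof of Theorems A--C other than the original one.

Our proof rests on the following observation. If $S$ and $C$ are
self-adjoint, $t\neq0$ is real, and
\[
(S+tC)u=u,\qquad (S^{-1}-tC)v=v,
\]
then the equality $\langle Su,S^{-1}v\rangle=\langle u,v\rangle$ says
precisely that $Cu\perp Cv$. The two hyperplanes in the theorems provide such
vectors $u$ and $v$, with a common limit $e$ as $t\to0$, and so $Ce=0$. No
eigenvalue, eigenvector or projection is ever expanded or differentiated.

The use of the inverse and the passage to exterior powers are ideas of
\cite{ST}, and the two ways in which we produce $u$ and $v$ are standard in
perturbation theory. Our contribution is the pairing above. No result of
\cite{ST} is assumed.

The paper is arranged as follows. Section~\ref{S:det} does the bookkeeping of
multiplicities needed for Theorems B and C. The heart of the proof is
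Section~\ref{S:persist}, which can be read first. Theorem A is deduced in
Section~\ref{S:line}, and Theorems B and C in Section~\ref{S:ext}.
Section~\ref{S:remarks} has some comments on the scope of the method.

\section{Determining functions and multiplicities}\label{S:det}

We first recall from \cite{SYZ,ST} what the hypotheses of Theorem B mean.
Let $A_j-c_jI$ be compact, taking $c_j=0$ if $\dim H<\infty$, and write
$F(x)=I-\sum x_jA_j$. The set $\{\sum c_jx_j=1\}$ is the \emph{accumulation
hyperplane}. It is empty if all $c_j$ vanish, and otherwise it lies in the
joint spectrum and is counted among the components.

Let $p$ be a point off this hyperplane. By approximating the compact parts,
we can choose $K(x)=\sum x_jK_j$, with each $K_j$ of finite rank, so that
$F(p)+K(p)$ is invertible. For any such choice $(F+K)^{-1}F$ is a finite rank
perturbation of $I$, and
\begin{equation}\label{determining}
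f=\det\bigl[(F+K)^{-1}F\bigr]
\end{equation}
is called a \emph{determining function} near $p$. It is holomorphic and its
zero set is the joint spectrum. Since the determinant is multiplicative, a
different choice of $K$ multiplies $f$ by a nonvanishing holomorphic
function. For matrices, $K_j=A_j$ gives $f=\det F$. As in \cite{ST},
\emph{components} are always taken with their full multiplicities, which are
the orders of vanishing of $f$ along them.

Now let $\Gamma$ be as in Theorem B, and let $R$ be its defining polynomial,
normalized by $R(0)=1$. Hypothesis (a) says that
\begin{equation}\label{axes}
R(0,\dots,x_j,\dots,0)=\prod_{i=1}^k(1-\alpha_{ji}x_j).
\end{equation}
Hypothesis (b) says that each $p_i$ is off the accumulation hyperplane, and
that near $p_i$ the polynomial $R$ is a determining function times a
nonvanishing holomorphic function.

\begin{lemma}\label{count}
In the setting of Theorem B we have $\dim E=k$ and $\det(A_1|_E)=a_1$. If $E$
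is invariant under all the $A_j$, then $R(x)=\det(F(x)|_E)$, and
$\det(A_j|_E)=a_j$ for every $j$.
\end{lemma}

\begin{proof}
Each $\alpha_{1i}$ lies in $\sigma(A_1)\setminus\{c_1\}$, so it is an
isolated eigenvalue of finite multiplicity. Thus $\dim E<\infty$, and
$F(p_i)$ is invertible on $E^\perp$. Take $K_j=PA_jP$, where $P$ is the
orthogonal projection onto $E$. Whenever $E$ reduces $F(x)$ we have
\[
F(x)+K(x)=I_E\oplus F(x)|_{E^\perp}.
\]
This holds on the $x_1$-axis, so $K$ is an admissible choice at each $p_i$.
Near $p_i$, at all points where $E$ reduces $F(x)$, the function
\eqref{determining} equals $\det(F(x)|_E)$.

Comparing the orders of vanishing of $f$ and $R$ along the $x_1$-axis, we see
that $\dim\ker(A_1-\alpha_{1i}I)$ is the number of times $\alpha_{1i}$ occurs
among $\alpha_{11},\dots,\alpha_{1k}$. This is the first claim.

If $E$ is invariant under all the $A_j$, it reduces them. Then $R$ and
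$D(x)=\det(F(x)|_E)$ differ by a nonvanishing holomorphic factor near each
$p_i$. Both polynomials have degree $k$, and they agree on the $x_1$-axis.
Fix $(x_2,\dots,x_n)$ close to $0$. As polynomials in $x_1$, both have the
leading term $(-1)^ka_1x_1^k$, and by continuity all their roots are close to
the points $1/\alpha_{1i}$. There the roots of $R$ and $D$ coincide, with
multiplicities. Hence $R=D$ on an open set, and so everywhere. The
coefficient of $x_j^k$ in \eqref{axes} now gives $\det(A_j|_E)=a_j$.
\end{proof}

\section{Persistent eigenvectors}\label{S:persist}

\begin{definition}
Let $S$ and $C$ be self-adjoint. We say that a vector $e$ \emph{persists}
along $S+tC$ if for all small real $t$ there are vectors
$u_t\in\ker(S+tC-I)$ such that $u_t\to e$ as $t\to0$.
\end{definition}

\begin{lemma}\label{pairing}
Let $S$ and $C$ be self-adjoint, with $S$ invertible. If $e$ persists along
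both $S+tC$ and $S^{-1}+tC$, then $Ce=0$.
\end{lemma}

\begin{proof}
Let $u_t$ and $v_t$ be the two families. For small $t\neq0$ put $u=u_t$ and
$v=v_{-t}$. Then
\[
\langle u,v\rangle=\langle Su,S^{-1}v\rangle
=\langle u-tCu,\;v+tCv\rangle
=\langle u,v\rangle-t^2\langle Cu,Cv\rangle .
\]
So $\langle Cu_t,Cv_{-t}\rangle=0$, and letting $t\to0$ gives $\|Ce\|^2=0$.
\end{proof}

\begin{remark}
One pencil is not enough. For
\[
S=\begin{bmatrix}1&0&0\\0&3/2&0\\0&0&1/2\end{bmatrix},\qquad
C=\begin{bmatrix}0&1&1\\1&0&0\\1&0&0\end{bmatrix}
\]
the vector $e=(1,0,0)$ persists along $S+tC$, with $u_t=(1,-2t,2t)$, although
$Ce\ne0$.
\end{remark}

It remains to see that a line in the joint spectrum makes eigenvectors
persist. Let $A$ and $B$ be self-adjoint, let $\lambda\ne0$ be an isolated
point of $\sigma(A)$, let $\ell=\{\lambda x+ay=1\}$, and let $U$ be a
neighborhood of $(1/\lambda,0)$. Put
\[
S=A/\lambda,\qquad C=B-aI .
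\]
There is $\delta>0$ such that for $|z-1|<\delta$ and $|t|<\delta$ the point
\[
(x,y)=\frac{1}{z+at}\,\Bigl(\frac1\lambda,\;t\Bigr)
\]
is defined and lies in $U$. At this point
\[
xA+yB-I=\frac{S+tC-zI}{z+at},\qquad \lambda x+ay-1=\frac{1-z}{z+at}.
\]
Therefore
\begin{equation}\label{dictionary}
\begin{aligned}
(x,y)\in\sigma_p(A,B)&\iff z\in\sigma(S+tC),\\
(x,y)\in\ell&\iff z=1.
\end{aligned}
\end{equation}
In particular, if $\ell\cap U\subset\sigma_p(A,B)$, then
$1+at\in\sigma(S+tB)\subset\R$ for small real $t$, so that $a$ is real. Thus
the numbers $a_j$ are automatically real in Theorem A, and under condition
(2) of Theorem B.

\begin{lemma}\label{persist}
In this notation, let $a$ be real and assume one of the following:
\begin{itemize}
\item[(i)] $\sigma_p(A,B)\cap U\subset\ell$;
\item[(ii)] $\ell\cap U\subset\sigma_p(A,B)$, and $\lambda$ is an eigenvalue
of $A$ of multiplicity one.
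\end{itemize}
Then every $e\in\ker(A-\lambda I)$ persists along $S+tC$.
\end{lemma}

\begin{proof}
Write $T_t=S+tC-I$ for real $t$ with $|t|<\delta$. We may assume $\|e\|=1$.

(i) By \eqref{dictionary}, the spectrum of the self-adjoint operator $T_t$
meets $(-\delta,\delta)$ at most in $0$. By the spectral theorem, $T_t$ is
bounded below by $\delta$ on $(\ker T_t)^\perp$. So the orthogonal projection
$u_t$ of $e$ onto $\ker T_t$ satisfies
\[
\delta\|e-u_t\|\le\|T_t(e-u_t)\|=\|T_te\|=|t|\,\|Ce\|\longrightarrow0 .
\]

(ii) Let $P=\langle\,\cdot\,,e\rangle e$. Since $\lambda$ is isolated and
simple, $T_0+P$ is invertible, and it fixes $e$. Hence $u_t=(T_t+P)^{-1}e$ is
defined for small $t$ and tends to $e$. By \eqref{dictionary} with $z=1$, the
operator
\[
T_t=(T_t+P)\bigl(I-\langle\,\cdot\,,e\rangle u_t\bigr)
\]
is not invertible. The second factor, a rank one perturbation of $I$, is
invertible unless $\langle u_t,e\rangle=1$. So $\langle u_t,e\rangle=1$, and
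$T_tu_t=0$.
\end{proof}

The inequality in (i) is the simplest case of the $\sin\theta$ theorem of
Davis and Kahan \cite{DK}. The factorization in (ii) is the usual device for
finite rank perturbations, see \cite[Chapter IV]{K}; it also appears in
\cite[Section 2]{ST}.

\section{A hyperplane in the spectrum}\label{S:line}

\begin{proof}[Proof of Theorem A]
Write $E=\ker(A_1-\lambda I)$, and for a given real $\epsilon\neq-1$ put
$B_1=A_1(\epsilon,\lambda)$ and $B_j=A_j(\epsilon,a_j)$, $j\ge2$. Then
\begin{equation}\label{scale}
B_1-\lambda I=(1+\epsilon)(A_1-\lambda I),\qquad
B_j-a_jI=(1+\epsilon)(A_j-a_jI).
\end{equation}
In particular, $\lambda$ is an isolated point of $\sigma(B_1)$, with
eigenspace $E$.

$(2)\Rightarrow(1)$. Fix $e\in E$ and $j\ge2$, and set all coordinates other
than $x_1$ and $x_j$ equal to zero. Put $S=B_1/\lambda$ and $C=B_j-a_jI$. By
Lemma~\ref{persist}(i) for the pair $(A_1,A_j)$, the vector $e$ persists
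along $A_1/\lambda+t(A_j-a_jI)$. By \eqref{scale} this pencil has the same
fixed vectors as $S+tC$, so $e$ persists along $S+tC$. By
Lemma~\ref{persist}(i) for the pair $(B_1^{-1},B_j)$ and the eigenvalue
$1/\lambda$, it also persists along $S^{-1}+tC$. Lemma~\ref{pairing} gives
$Ce=0$, that is, $A_je=a_je$.

$(1)\Rightarrow(2)$. Let $A_j=b_jI$ on $E$. The hyperplane
$\{\lambda x_1+\sum_{j\ge2} b_jx_j=1\}$ lies in $\sigma_p(A_1,\dots,A_n)$, so
near $(1/\lambda,0,\dots,0)$ it lies in $\Pi(\lambda)$. Hence $b_j=a_j$.
Since $\lambda$ is isolated and nonzero,
$\lambda\epsilon/(1+\epsilon)\notin\sigma(A_1)$ for large $\epsilon$, and
then $B_1$ is invertible. The subspace $E$ reduces
\[
x_1B_1^{-1}+x_2B_2+\dots+x_nB_n-I .
\]
On $E$ this operator is the scalar $x_1/\lambda+\sum_{j\ge2}a_jx_j-1$. On
$E^\perp$ it is invertible at $(\lambda,0,\dots,0)$, and therefore at all
nearby points. This gives (2).
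\end{proof}

\section{Exterior powers and common reducing subspaces}\label{S:ext}

Recall that $\wedge^kA$ is defined on the Hilbert space $\wedge^kH$ by
\[
(\wedge^kA)(v_1\wedge\dots\wedge v_k)=Av_1\wedge\dots\wedge Av_k .
\]
It is self-adjoint if $A$ is, and $\wedge^kA^{-1}=(\wedge^kA)^{-1}$.

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{count} the space $E$ has a basis $e_1,\dots,e_k$, and
$\omega=e_1\wedge\dots\wedge e_k$ satisfies $(\wedge^kA_1)\omega=a_1\omega$.

$(1)\Rightarrow(3)$. By the same lemma,
$(\wedge^kA_j)\omega=\det(A_j|_E)\,\omega=a_j\omega$ for all $j$. So $\omega$
is annihilated by the operator defining $\Sigma$ at each point of $\Pi(a_1)$,
and by the operator defining $\Sigma'$ at each point of $\Pi(1/a_1)$.

$(3)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(1)$. Fix $j\geq2$, set all coordinates other than $x_1$ and
$x_j$ equal to zero, and put
\[
S=a_1^{-1}\wedge^kA_1,\qquad C=\wedge^kA_j-a_jI .
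\]
By hypothesis (c), Lemma~\ref{persist}(ii) applies to the pairs
$(\wedge^kA_1,\wedge^kA_j)$ and $(\wedge^kA_1^{-1},\wedge^kA_j)$, with the
eigenvalues $a_1$ and $1/a_1$. Thus $\omega$ persists along $S+tC$ and along
$S^{-1}+tC$. Lemma~\ref{pairing} gives $C\omega=0$, that is,
\[
A_je_1\wedge\dots\wedge A_je_k=a_j\,\omega .
\]
Wedging with $A_je_i$ annihilates the left side, and $a_j\ne0$ by (a). Hence
$A_je_i\wedge e_1\wedge\dots\wedge e_k=0$, which means that $A_je_i\in E$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We have $\wedge^{N-k}A_1=(\det A_1)\wedge^kA_1^{-1}$. After rescaling $x_1$,
the two inclusions therefore become condition (3) of Theorem B, and so they
hold if and only if $E$ is invariant. In that case the restriction to $E$
represents $\Gamma$, by Lemma~\ref{count}. Conversely, let $M$ be a common
invariant subspace with $R(x)=\det(F(x)|_M)$. By \eqref{axes}, the invertible
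self-adjoint operator $A_1|_M$ has the eigenvalues
$\alpha_{11},\dots,\alpha_{1k}$. So $M$ is a $k$-dimensional subspace of $E$,
and $E=M$ is invariant.
\end{proof}

\section{Concluding remarks}\label{S:remarks}

In the implication $(2)\Rightarrow(1)$ of Theorem B, the hypersurface
$\Gamma$ and the class $\mathcal E(H)$ served only to produce $\omega$ and to
ensure that $a_j\neq0$. The argument applies unchanged to arbitrary bounded
self-adjoint operators with $A_1$ invertible. It requires only that
$a_2,\dots,a_n$ be nonzero, and that a wedge product of $k$ eigenvectors of
$A_1$ span the eigenspace of an isolated eigenvalue $a_1$ of $\wedge^kA_1$.
Hence it also proves the theorem on generic spectral multisets in
\cite[Section 5]{ST}.

The residue identities of \cite{ST} are valid for curved components as well.
They are used there for a circle in the spectrum and for the estimates on
almost eigenvectors and commutators. Those results play no part in
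Theorems A--C, and we have not treated them here.

\begin{thebibliography}{CSZ}

\bibitem[CSZ]{CSZ}
I. Chagouel, M. Stessin and K. Zhu,
\emph{Geometric spectral theory for compact operators},
Trans. Amer. Math. Soc. \textbf{368} (2016), 1559--1582.

\bibitem[CST]{CST}
\v{Z}. \v{C}u\v{c}kovi\'{c}, M. I. Stessin and A. B. Tchernev,
\emph{Determinantal hypersurfaces and representations of Coxeter groups},
arXiv:1810.12893.

\bibitem[DK]{DK}
C. Davis and W. M. Kahan,
\emph{The rotation of eigenvectors by a perturbation. III},
SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem[K]{K}
T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed.,
Springer, 1976.

\bibitem[KV]{KV}
D. Kerner and V. Vinnikov,
\emph{Determinantal representations of singular hypersurfaces in
$\mathbb P^n$}, Adv. Math. \textbf{231} (2012), 1619--1654.

\bibitem[MT]{MT}
T. S. Motzkin and O. Taussky,
\emph{Pairs of matrices with property L},
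Trans. Amer. Math. Soc. \textbf{73} (1952), 108--114.

\bibitem[S]{S}
M. Stessin,
\emph{Spectral analysis near regular point of reducibility and
representations of Coxeter groups}, arXiv:2203.07221.

\bibitem[ST]{ST}
M. I. Stessin and A. B. Tchernev,
\emph{Spectral algebraic curves and decomposable operator tuples},
arXiv:1509.06274. Published as \emph{Geometry of joint spectra and
decomposable operator tuples}, J. Operator Theory \textbf{82} (2019),
79--113. Our references are to the arXiv version.

\bibitem[SY1]{SY1}
M. Stessin and R. Yang,
\emph{Spectral test of reducibility for matrix tuples}, arXiv:2509.05836.

\bibitem[SY2]{SY2}
M. Stessin and R. Yang,
\emph{Reducibility of linear representations, free ideals, and Kippenhahn's
conjecture}, arXiv:2608.14194.

\bibitem[SYZ]{SYZ}
M. Stessin, R. Yang and K. Zhu,
\emph{Analyticity of a joint spectrum and a multivariable analytic Fredholm
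theorem}, New York J. Math. \textbf{17a} (2011), 39--44.

\bibitem[Y]{Y}
R. Yang, \emph{Projective spectrum in Banach algebras},
J. Topol. Anal. \textbf{1} (2009), 289--306.

\end{thebibliography}

\end{document}
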